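\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathpazo}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\view}{\operatorname{view}}

\begin{document}

\title{On the Inapproximability of Parameterized $k$-Clique up to PIH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a $K$-partite graph is promised to contain a $K$-clique. For which patterns $H$ can an FPT algorithm find a copy of $H$ that uses each part at most once? Recently, it was shown that cliques of unbounded size cannot be found, assuming the \emph{Clique Hypothesis} that exact {\sc $k$-Clique} needs time $n^{\Omega(k)}$.

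We classify the patterns up to the \emph{Parameterized Inapproximability Hypothesis} ({\sf PIH}). Let $\kappa$ be the larger of the chromatic number of $H$ and its degeneracy divided by $\ln K$. Under the Clique Hypothesis, the gap problem is not FPT on any class of patterns with unbounded $\kappa$. For patterns with at most $K^{1-\eta}$ vertices, hardness on any class with bounded $\kappa$ would prove {\sf PIH}. In particular, the Clique Hypothesis implies that multicolored {\sc $k$-Biclique} is hard to approximate within $k/\omega(\log k)$, and hardness within $\Omega(k/\log k)$ would prove {\sf PIH}. Under $\sf W[1]\ne FPT$ alone, we show that a $K$-clique cannot be distinguished from the case where every choice of one vertex per part is $K^\varepsilon$-colorable.

Our main tool is an agreement test that is sound on every highly connected graph.
\end{abstract}

\section{Introduction}

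We study the multicolored {\sc $K$-Clique} problem. The input is a graph whose vertices are divided into $K$ groups, and we must select one vertex from each group so that the selected vertices are pairwise adjacent. Approximation algorithms are allowed to return a selection that satisfies only some of the $\binom K2$ adjacency constraints.

Two goals have guided the study of this problem. The first is to show that FPT algorithms cannot find a large clique among the selected vertices. The second is the \emph{Parameterized Inapproximability Hypothesis} ({\sf PIH}) \cite{LRSZ20}, which says that they cannot even satisfy a $1-\varepsilon$ fraction of the constraints. Lin, Ren, Sun and Wang \cite{LRSW22} connected the two. They showed that a strong enough running time lower bound for constant gap {\sc $K$-Clique} implies {\sf PIH}, and later lowered the required exponent to $\omega(\sqrt K)$ \cite{LRSW23}. The first goal was reached under {\sf Gap-ETH} \cite{CCK+17} and the second under {\sf ETH} \cite{GLRSW24}. Both hypotheses have now been refuted \cite{Cla26,Ope26}.

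The first goal has since been recovered. Building on \cite{Lin21,KK22,CFLL25}, Chen, Laekhanukit and Zheng \cite{CLZ26} proved that distinguishing a $K$-clique from no $K^\varepsilon$-clique is {\sf W[1]}-hard. A subsequent note \cite{Lae26} rules out every $o(K)$-FPT-approximation under the \emph{Clique Hypothesis}, which says that exact {\sc $k$-Clique} needs time $n^{\Omega(k)}$. It is open whether {\sf PIH} follows from either assumption. This leads to the following question.

\begin{center}
\textit{Which gaps for {\sc $K$-Clique} can be proved hard without proving {\sf PIH}?}
\end{center}

To make this precise, fix a graph $H$ with at most $K$ vertices. In {\sc Gap-pattern}$(K,H)$ we must distinguish $N$-vertex instances that have a $K$-clique from those in which no selection contains a copy of $H$. Taking $H$ to be a clique gives the usual gap problem. Let $\chi(H)$ and $\dg(H)$ denote the chromatic number and the degeneracy of $H$, and put
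\[
\kappa(K,H)=\max\left\{\chi(H),\ \frac{\dg(H)}{\ln K}\right\}.
\]
Our main result says that, for polynomially small patterns, every gap either is hard under the Clique Hypothesis or cannot be hard without {\sf PIH}.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be any class of pairs $(K,H)$ with $K\ge2$ and $|V(H)|\le K$.
\begin{enumerate}
\item Assuming the Clique Hypothesis, there is $c>0$ such that {\sc Gap-pattern}$(K,H)$ has no $O(N^{c\kappa^{1/4}})$-time algorithm whenever $\kappa=\kappa(K,H)$ is sufficiently large. In particular, if $\kappa$ is unbounded on $\mathcal C$, then {\sc Gap-pattern} on $\mathcal C$ is not FPT.
\item Suppose $\kappa$ is bounded on $\mathcal C$, and that $|V(H)|\le K^{1-\eta}$ on $\mathcal C$ for some fixed $\eta>0$. If {\sc Gap-pattern} on $\mathcal C$ is not FPT, then {\sf PIH} is true.
\end{enumerate}
\end{theorem}

For cliques, the first part is the theorem of \cite{Lae26}, and the exponent $1/4$ is implicit there. The new cases include bipartite patterns and patterns of arbitrarily large girth. As an application, we locate the threshold for multicolored {\sc $k$-Biclique}. The reduction from {\sc $k$-Clique} in \cite{LRSW22} preserves a gap of at most $2$, whereas we obtain the following.

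\begin{corollary}\label{cor:biclique}
Let $1\le\ell(k)\le k$. If $\ell(k)/\log k$ is unbounded, then {\sc Gap-biclique}$(k,\ell(k))$ is not FPT under the Clique Hypothesis. If $\ell(k)=O(\log k)$ and this problem is not FPT, then {\sf PIH} is true.
\end{corollary}

Our reduction can also exclude all patterns of large chromatic number at once. This strengthens the main theorems of both \cite{Lae26} and \cite{CLZ26}, which bound the clique number of a selection.

\begin{theorem}\label{thm:chi}
Consider the problem of distinguishing instances with a $K$-clique from instances in which every selection induces an $s$-colorable graph.
\begin{enumerate}
\item Assuming the Clique Hypothesis, there is $c>0$ such that for all sufficiently large $s$ and all $K>s$, the problem has no $O(N^{cs^{1/4}})$-time algorithm.
\item For every fixed $0<\varepsilon<1$, the problem with $s=\lfloor K^\varepsilon\rfloor$ is {\sf W[1]}-hard.
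\end{enumerate}
\end{theorem}

We do not prove {\sf PIH} itself from the Clique Hypothesis. Also, all our statements concern multicolored problems, in which each group contributes at most one vertex.

\subsection{Our Techniques}

\noindent\textbf{From exact {\sc $k$-Clique} to gaps.} We use the network coding framework of \cite{CFLL25,CLZ26,Lae26}. The $k$ vertices of a solution are encoded as a message, and each of $K$ sites stores a few linear combinations of its coordinates. Two sites together can recover some coordinates and check that they are adjacent vertices. As in \cite{Lae26}, we save storage by the coded caching scheme of Maddah-Ali and Niesen \cite{MN14}. We use that scheme with arbitrary demands, so that the pairs checking a given constraint can form a random graph.
\medskip

\noindent\textbf{Agreement on highly connected graphs.} The main difficulty is to show that the sites store combinations of the \emph{same} message. Previous proofs interpolate over a clique of mutually consistent sites. A pattern of large girth offers no such clique, and the message could drift as we move through it.

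We prove that this does not happen on any highly connected graph. Encode the message by a bivariate polynomial, and give each row and column of its table to a random set of sites. Consistent neighbors agree on a shared row, so rows propagate along the clusters of a site percolation. Differentiating the expected number of clusters, an idea we take from Aizenman, Kesten and Newman \cite{AKN87}, yields a site that is rarely adjacent to two clusters. We deduce that its entire neighborhood agrees with one message. Removing this site then preserves the connectivity, and we conclude by induction. The last step is borrowed from Vill\'anyi's proof \cite{Vil23} that highly connected graphs are rigid.
\medskip

\noindent\textbf{From {\sc Gap-pattern} to {\sf PIH}.} If $\kappa$ is bounded, we show that every $K$-vertex graph of density $1-\varepsilon$ contains $H$. Thus a selection without $H$ violates a constant fraction of the constraints. For bicliques, this is the K\H ov\'ari--S\'os--Tur\'an argument of \cite{LRSW22}. For general patterns, we combine dependent random choice \cite{KS03} with a pigeonhole argument over neighborhoods in the style of \cite{Nik08}.

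\subsection{Organization of the Paper}
Section~\ref{sec:pre} contains definitions and the results we cite. Section~\ref{sec:agree} proves the agreement theorem. Section~\ref{sec:lower} derives the lower bounds under the Clique Hypothesis, and Section~\ref{sec:w1} the one under $\sf W[1]\ne FPT$. Section~\ref{sec:pih} treats the implications for {\sf PIH}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:pre}

All algorithms are deterministic, and subgraphs need not be induced. The degeneracy $\dg(H)$ is the largest minimum degree of a subgraph of $H$.

\subsection{Problems}

Let $G$ be a graph whose vertices are partitioned into nonempty groups $W_1,\ldots,W_K$. A \emph{selection} is a tuple $(a_1,\ldots,a_K)\in W_1\times\cdots\times W_K$. Its \emph{selection graph} is the graph on $[K]$ in which $uv$ is an edge if and only if $a_ua_v\in E(G)$.

\begin{itemize}
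\item {\sc $K$-Clique}. Decide whether some selection graph is complete.
\item {\sc Gap-pattern}$(K,H)$. Distinguish the case that some selection graph is complete from the case that no selection graph has a subgraph isomorphic to $H$. The problem on a class $\mathcal C$ has a pair $(K,H)\in\mathcal C$ as part of the input, and $K$ as the parameter.
\item {\sc Gap-biclique}$(k,\ell)$. The input is a bipartite graph with $k$ groups on each side. Distinguish the case that some selection graph is $K_{k,k}$ from the case that no selection graph contains $K_{\ell,\ell}$.
\end{itemize}

\subsection{Hypotheses}

\begin{hypothesis}[Clique Hypothesis]
There is $\gamma>0$ such that for every sufficiently large $k$, {\sc $k$-Clique} on $n$-vertex graphs has no $O(n^{\gamma k})$-time algorithm.
\end{hypothesis}

This is the constant-exponent form of the hypothesis used in \cite{Lae26}. We need no particular value of $\gamma$, so the recent improvement of the exponent in \cite{VWZ26} does not affect it.

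\begin{hypothesis}[{\sf PIH} \cite{LRSZ20}, in the form used in \cite{LRSW22}]
There is $\varepsilon>0$ such that no $f(K)N^{O(1)}$-time algorithm, with $f$ computable, distinguishes the case that some selection graph is complete from the case that every selection graph has fewer than $(1-\varepsilon)\binom K2$ edges.
\end{hypothesis}

\subsection{Highly Connected Subgraphs}

A graph is \emph{$t$-connected} if it has more than $t$ vertices and stays connected after deleting any set of fewer than $t$ vertices. Such a graph has minimum degree at least $t$.

\begin{lemma}[\cite{Mad72}]\label{lem:mader}
Every graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{lemma}

\begin{lemma}[\cite{GN22}]\label{lem:gn}
Every graph of chromatic number at least $7t+1$ has a $t$-connected subgraph of chromatic number at least $t$.
\end{lemma}

\subsection{Recovery Schemes}

\begin{definition}
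A \emph{recovery scheme} with $K$ sites, $k$ coordinates and storage $b$ consists of matrices $L_1,\ldots,L_K$ over a finite field, each with $k$ columns and at most $b$ rows. Distinct sites $u,v$ \emph{recover} $i\in[k]$ if the $i$-th unit vector is a linear combination of the rows of $L_u$ and $L_v$. We write $B_{ij}$ for the graph on $[K]$ formed by the pairs that recover both $i$ and $j$.
\end{definition}

\begin{lemma}[\cite{CLZ26}, Theorem 1.3 and its proof]\label{lem:frobenius}
Given $k,d,Q_0\ge2$, one can compute a prime power $Q\ge Q_0$, a recovery scheme with $K=Q^d$ sites, $k$ coordinates and storage $d$, and maps $c_1,\ldots,c_k:[K]\to[Q]$ with the following property. Distinct sites $u,v$ recover $i$ whenever $c_i(u)=c_i(v)$.
\end{lemma}

In the notation of \cite{CLZ26}, the map $c_i$ is $x\mapsto P_x(a_i)$.

\section{An Agreement Theorem for Highly Connected Graphs}\label{sec:agree}

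Fix a recovery scheme $L_1,\ldots,L_K$ and an integer $q\ge2$.

\medskip
\noindent\textbf{Random sets of sites.} Draw $\tau$ uniformly from $[0,1/q]$, and then form $P\subseteq[K]$ by including each site independently with probability $\tau$. For every $T\subseteq[K]$,
\begin{equation}\label{eq:miss}
\Pr[P\cap T=\emptyset]=q\int_0^{1/q}(1-\tau)^{|T|}\,d\tau\le\frac{q}{|T|+1}.
\end{equation}
Each value of $P$ has rational probability. Let $h$ be a common denominator of these probabilities; it depends only on $K$ and $q$. Let $\F$ be any finite extension of the field of the scheme with $|\F|\ge2h$, and choose $\Omega\subseteq\F$ of size $2h$. Assign a set $P_\alpha\subseteq[K]$ to each $\alpha\in\Omega$ so that, for uniform $\alpha$, the set $P_\alpha$ is distributed exactly as $P$. Put $\Omega_v=\{\alpha:v\in P_\alpha\}$. Since $\Pr[v\in P]=1/(2q)$, we have $|\Omega_v|=h/q$.

\medskip
\noindent\textbf{Messages and labels.} Let $\mathcal P\subseteq\F[x,y]$ be the space of polynomials of degree less than $h$ in each variable. A \emph{message} is a vector $Z\in\mathcal P^k$. We call $Z(\alpha,y)$ its \emph{row} at $\alpha$ and $Z(x,\alpha)$ its \emph{column} at $\alpha$. Any $h$ rows can be prescribed arbitrarily and then determine $Z$, and likewise for columns. The \emph{view} of site $v$ is
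\[
\view_v(Z)=\Big(L_vZ,\ \big(Z(\alpha,y),\,Z(x,\alpha)\big)_{\alpha\in\Omega_v}\Big).
\]
A \emph{label} for $v$ is an element of the image of the linear map $\view_v$. There are at most
\begin{equation}\label{eq:count}
|\F|^{(b+2k/q)h^2}=|\mathcal P|^{\,b+2k/q}
\end{equation}
labels for each site. Given labels $(a_v)$, a message $Z$ \emph{explains} a set $T$ of sites if $a_v=\view_v(Z)$ for all $v\in T$. Two labeled sites are \emph{compatible} if some message explains both.

\begin{theorem}\label{thm:agree}
Let $J$ be a $300q^3$-connected graph with $V(J)\subseteq[K]$. Suppose its vertices are labeled so that the ends of every edge are compatible. Then a single message explains $V(J)$.
\end{theorem}

We prove this in three lemmas and an induction.

\begin{lemma}\label{lem:unique}
A set $T$ of at least $2q$ labeled sites is explained by at most one message.
\end{lemma}
\begin{proof}
By \eqref{eq:miss}, at least half of the sets $P_\alpha$ meet $T$. So the labels on $T$ specify at least $h$ rows.
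\end{proof}

In the next two lemmas, $J$ is any graph with $V(J)\subseteq[K]$ whose vertices are labeled compatibly along its edges. A \emph{cluster} of $P$ is a connected component of $J[P\cap V(J)]$. We call $P$ \emph{good} for $T\subseteq V(J)$ if $P\cap T\ne\emptyset$ and some cluster $C$ of $P$ dominates $T$, meaning that every vertex of $T$ lies in $C$ or has a neighbor in $C$.

\begin{lemma}\label{lem:dominate}
If $\Pr[P\text{ is good for }T]\ge1/2$, then some message explains $T$.
\end{lemma}
\begin{proof}
Choose $A\subseteq\Omega$ of size $h$ such that $P_\alpha$ is good for $T$ for all $\alpha\in A$, and let $C_\alpha$ be a dominating cluster. Every label in $C_\alpha$ contains a row and a column at $\alpha$. Since $C_\alpha$ is connected and its edges are compatible, all these labels contain the same row $r_\alpha$ and the same column $c_\alpha$. Let $Z$ be the message with rows $r_\alpha$, and let $Z'$ be the message with columns $c_\alpha$, for $\alpha\in A$.

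Fix $v\in T$. For each $\alpha\in A$, the site $v$ is equal or adjacent to a member of $C_\alpha$. Hence there is a message $Y_\alpha$ with
\[
\view_v(Y_\alpha)=a_v,\qquad Y_\alpha(\alpha,y)=r_\alpha(y),\qquad Y_\alpha(x,\alpha)=c_\alpha(x).
\]
The first component of $a_v$ equals $L_vY_\alpha$, so it agrees with $L_vZ$ on substituting $x=\alpha$. This holds for $h$ values of $\alpha$, so the first component is $L_vZ$. Similarly, the column of $a_v$ at $\beta\in\Omega_v$ takes the value $Y_\alpha(\alpha,\beta)=Z(\alpha,\beta)$ at every $x=\alpha\in A$, so it is $Z(x,\beta)$. By the symmetric argument, the row of $a_v$ at $\beta\in\Omega_v$ is $Z'(\beta,y)$.

It remains to show that $Z=Z'$. For $\alpha\in A$, take $v\in T\cap P_\alpha$. Since $C_\alpha$ dominates $v$ and is a cluster of $P_\alpha$, it contains $v$. The row of $a_v$ at $\alpha$ is therefore both $r_\alpha=Z(\alpha,y)$ and $Z'(\alpha,y)$. So $Z$ and $Z'$ share $h$ rows.
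\end{proof}

\begin{lemma}\label{lem:local}
If $J$ has minimum degree at least $w=300q^3$, then there is a vertex $v$ whose closed neighborhood is explained by one message.
\end{lemma}
\begin{proof}
Let $\nu(P)$ be the number of clusters of $P$. For $v\in V(J)$, let $n_v(P)$ be the number of clusters of $P\setminus\{v\}$ that contain a neighbor of $v$. Then
\[
\nu(P\cup\{v\})-\nu(P\setminus\{v\})=1-n_v(P).
\]
Write $\E_\tau$ and $\Pr_\tau$ for expectation and probability conditioned on $\tau$. The expectation of $\nu$ is multilinear in the inclusion probabilities of the sites, so
\[
\frac{d}{d\tau}\E_\tau[\nu]=\sum_{v\in V(J)}\big(1-\E_\tau[n_v]\big).
\]
Integrating over $[0,1/q]$ and using $\E_0[\nu]=0$ gives $\sum_v(1-\E[n_v])=q\,\E_{1/q}[\nu]\ge0$. Hence some vertex $v$ has $\E[n_v]\le1$. Since $\E[n_v]\ge1-\Pr[n_v=0]+\Pr[n_v\ge2]$, inequality \eqref{eq:miss} gives
\begin{equation}\label{eq:two}
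\Pr[n_v\ge2]\le\Pr[n_v=0]\le q/w.
\end{equation}

Fix a set $T_0$ of $8q$ neighbors of $v$. Let $T$ be $T_0$ together with any one vertex of the closed neighborhood of $v$. We claim that $P$ is good for $T$ with probability at least $1/2$. Consider the following bad events.
\begin{enumerate}
\item $\tau<1/(8q)$. This has probability $1/8$.
\item $P\cap T_0=\emptyset$. This has probability at most $1/8$ by \eqref{eq:miss}.
\item $n_v(P)\ge2$. This has probability at most $q/w$ by \eqref{eq:two}.
\item $\tau\ge1/(8q)$, and some $u\in T\setminus\{v\}$ satisfies $u\notin P$ and $n_v(P\cup\{u\})\ge2$.
\end{enumerate}
For fixed $u$ and fixed $\tau\ge1/(8q)$,
\[
\Pr\nolimits_\tau[u\notin P,\ n_v(P\cup\{u\})\ge2]=\frac{1-\tau}{\tau}\Pr\nolimits_\tau[u\in P,\ n_v(P)\ge2]\le8q\Pr\nolimits_\tau[n_v\ge2].
\]
So the fourth event has probability at most $(8q+1)\cdot8q\cdot q/w\le72q^3/w$. The four probabilities sum to at most $1/4+73/300<1/2$.

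Suppose no bad event occurs. Then $P$ meets $T$, and exactly one cluster $C$ of $P\setminus\{v\}$ contains a neighbor of $v$. In particular $C$ dominates $v$. Let $u\in T\setminus\{v\}$. If $u\in P$, then $u\in C$. If $u\notin P$, then $u$ has a neighbor in $C$: otherwise $u$ and $C$ would lie in different clusters of $(P\cup\{u\})\setminus\{v\}$, both adjacent to $v$, which is the fourth event. Thus the cluster of $P$ containing $C$ dominates $T$, and the claim follows.

By Lemma~\ref{lem:dominate}, each such $T$ is explained by a message. All these messages explain $T_0$, so they coincide by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
We use induction on $|V(J)|$, and write $w=300q^3$. Adding edges preserves $w$-connectivity, so we may assume that every compatible pair in $V(J)$ is an edge. By Lemma~\ref{lem:local}, some message $Z$ explains the closed neighborhood of some vertex $v$. In particular, the neighbors of $v$ are pairwise adjacent.

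If this closed neighborhood is all of $V(J)$, we are done. Otherwise $|V(J)|\ge w+2$, and we claim that $J-v$ is $w$-connected. Suppose a set $X$ of fewer than $w$ vertices disconnects $J-v$. Since $J-X$ is connected, $v$ has neighbors in two different components of $J-v-X$. These neighbors are adjacent, a contradiction.

By induction, some message $Z'$ explains $V(J)\setminus\{v\}$. Both $Z$ and $Z'$ explain the neighbors of $v$, so $Z=Z'$ by Lemma~\ref{lem:unique}.
\end{proof}

\section{Lower Bounds under the Clique Hypothesis}\label{sec:lower}

\subsection{Reduction from {\sc $k$-Clique}}

\begin{theorem}\label{thm:reduction}
There is an algorithm which, given a recovery scheme with $K$ sites, $k\ge2$ coordinates and storage $b$, an integer $q\ge2$, and an $n$-vertex instance $\Gamma$ of {\sc $k$-Clique}, outputs a graph $G$ with $K$ groups and the following properties. Here $f$ is a computable function of the scheme and $q$.
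\begin{itemize}
\item $G$ has at most $f\cdot n^{b+2k/q}$ vertices and is constructed in time $f\cdot n^{O(1+b+k/q)}$.
\item (Completeness.) If $\Gamma$ is a yes-instance, then some selection graph of $G$ is complete.
\item (Soundness.) If $\Gamma$ is a no-instance, then every $300q^3$-connected subgraph of a selection graph of $G$ is edge-disjoint from $B_{ij}$ for some $i\ne j$.
\end{itemize}
\end{theorem}
\begin{proof}
Use the construction of Section~\ref{sec:agree}, with the smallest extension field $\F$ such that $|\F|\ge2h$ and $|\mathcal P|=|\F|^{h^2}\ge n$. Then $|\mathcal P|$ exceeds $n$ by a factor bounded in terms of the scheme and $q$. Identify each group $V_i$ of $\Gamma$ with a subset of $\mathcal P$.

\medskip
\noindent\textbf{Construction of the Graph.} The group $W_v$ consists of all labels for site $v$. Suppose $a_u\in W_u$ and $a_v\in W_v$ are compatible, where $u\ne v$, and let $Z$ explain both. If $u,v$ recover $i$, then $Z_i$ is a fixed linear combination of the entries of $L_uZ$ and $L_vZ$, so it is determined by the two labels. We join $a_u$ and $a_v$ if and only if
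\begin{enumerate}
\item they are compatible,
\item $Z_i\in V_i$ for every $i$ recovered by $u,v$, and
\item $Z_iZ_j\in E(\Gamma)$ for all distinct $i,j$ recovered by $u,v$.
\end{enumerate}
The size bound follows from \eqref{eq:count}. The labels can be listed, and compatibility can be tested, by linear algebra over $\F$. This gives the time bound.

\medskip
\noindent\textbf{Completeness.} Let $Z=(Z_1,\ldots,Z_k)$ be a clique of $\Gamma$ with $Z_i\in V_i$. The labels $\view_v(Z)$ are pairwise adjacent.

\medskip
\noindent\textbf{Soundness.} Let $J$ be a $300q^3$-connected subgraph of a selection graph. By Theorem~\ref{thm:agree}, one message $Z$ explains $V(J)$. If $J$ has an edge in $B_{ij}$, then the conditions on that edge give $Z_i\in V_i$, $Z_j\in V_j$ and $Z_iZ_j\in E(\Gamma)$. This cannot hold for all $i\ne j$, because $\Gamma$ is a no-instance.
\end{proof}

\subsection{Recovery Schemes from Coded Caching}

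We call a nonempty finite family $(G_\lambda)_{\lambda\in\Lambda}$ of graphs on $[K]$ \emph{$q$-light} if every pair of sites is an edge in at most $|\Lambda|/q^2$ of them. The following lemma is a form of the scheme of \cite{MN14}.

\begin{lemma}\label{lem:caching}
For every $q$-light family there is a recovery scheme over $\F_2$ with $k=|\Lambda|q^K$ coordinates and storage $2k/q$, such that each $B_{ij}$ contains $G_\lambda\cap G_{\lambda'}$ for some $\lambda,\lambda'\in\Lambda$.
\end{lemma}
\begin{proof}
Index the coordinates as $z_{\lambda,\omega}$ with $\lambda\in\Lambda$ and $\omega\in\{0,\ldots,q-1\}^K$. Let $\omega^{u\to a}$ denote $\omega$ with its $u$-th letter replaced by $a$. For $u\ne v$, list the indices $\lambda$ with $uv\in G_\lambda$ as $\lambda_{vu}(1),\lambda_{vu}(2),\ldots$. Each list has length at most $p=\lfloor|\Lambda|/q^2\rfloor$. Site $v$ stores the following linear forms.
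\begin{itemize}
\item Every coordinate $z_{\lambda,\omega}$ with $\omega_v=0$. There are $k/q$ of these.
\item For every $\omega$, every $a\in[q-1]$ and every $m\in[p]$, the sum
\[
\sum_{u\ne v:\ \omega_u=0}z_{\lambda_{vu}(m),\,\omega^{u\to a}},
\]
where terms with $\lambda_{vu}(m)$ undefined are omitted. There are $q^K(q-1)p\le k/q$ of these.
\end{itemize}

We show that if $uv\in G_\lambda$, then $u,v$ recover $z_{\lambda,\omega'}$ for every $\omega'$. This implies the lemma. If $\omega'_u=0$, then $u$ stores this coordinate. Otherwise write $\lambda=\lambda_{vu}(m)$ and $a=\omega'_u$, and let $\omega$ be $\omega'$ with its $u$-th letter set to $0$. In the sum that $v$ stores for $(\omega,a,m)$, the term of $u$ is $z_{\lambda,\omega'}$. Every other term has a word whose $u$-th letter is $0$, so it is stored by $u$ and can be subtracted.
\end{proof}

\begin{lemma}\label{lem:families}
Let $q\ge2$ and $K\ge3$.
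\begin{enumerate}
\item There is a $q$-light family in which the complement of every $G_\lambda\cap G_{\lambda'}$ is $q^4$-colorable.
\item Let $H'$ be a graph with at most $K$ vertices and minimum degree at least $300q^4\ln K$. There is a $q$-light family in which every $G_\lambda\cap G_{\lambda'}$ has an edge in every copy of $H'$ on $[K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $\Lambda=[q^2]^K$ and let $G_\lambda$ consist of the pairs $uv$ with $\lambda_u=\lambda_v$. Each pair lies in exactly $|\Lambda|/q^2$ graphs. The map $v\mapsto(\lambda_v,\lambda'_v)$ properly colors the complement of $G_\lambda\cap G_{\lambda'}$.

For the second part, take $M=\lceil18q^2\ln K\rceil$ independent random graphs with edge probability $p=1/(2q^2)$. By the Chernoff bound, a given pair lies in more than $2pM=M/q^2$ of them with probability at most $e^{-pM/3}\le K^{-3}$. So the family is $q$-light with probability greater than $1/2$.

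Let $m=|V(H')|$. The degree condition gives $M\le m\le K$, and $H'$ has at least $150q^4m\ln K$ edges. For given $\lambda,\lambda'$, possibly equal, a given copy of $H'$ avoids $G_\lambda\cap G_{\lambda'}$ with probability at most
\[
(1-p^2)^{150q^4m\ln K}\le K^{-37m}.
\]
There are at most $M^2K^m\le K^{m+2}$ choices of $\lambda,\lambda'$ and the copy. So some copy is avoided with probability less than $1/2$.
\end{proof}

\subsection{Putting Things Together}

Fix $K$ and a $q$-light family, and apply Theorem~\ref{thm:reduction} to the scheme of Lemma~\ref{lem:caching}. This reduces {\sc $k$-Clique}, for a fixed $k\ge q$, to an instance with $N=O(n^{4k/q})$ vertices in time $O(n^{C_0k/q})$, where $C_0$ is an absolute constant. Suppose an $O(N^e)$-time algorithm distinguishes the outputs for yes-instances from those for no-instances. Then {\sc $k$-Clique} is solved in time $O(n^{\max\{4e,C_0\}k/q})$. For all sufficiently large $q$, the Clique Hypothesis therefore forces
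\begin{equation}\label{eq:exponent}
e>\gamma q/4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:chi}(1)]
Let $q$ be the largest integer with $2100q^4\le s$, and use the first family of Lemma~\ref{lem:families}. Suppose $\Gamma$ is a no-instance and some selection graph has chromatic number greater than $2100q^4$. By Lemma~\ref{lem:gn}, it has a $300q^4$-connected subgraph $J$ with $\chi(J)\ge300q^4$. By soundness, $J$ is edge-disjoint from some $G_\lambda\cap G_{\lambda'}$. Hence $\chi(J)\le q^4$, a contradiction. So every selection graph is $s$-colorable, and \eqref{eq:exponent} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $q$ be the largest integer with $2100q^4<\kappa$. Since $\kappa$ is large, so are $q$ and $K$. If $\chi(H)=\kappa$, the preceding reduction already maps no-instances to graphs in which no selection graph contains $H$.

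Otherwise $\dg(H)>2100q^4\ln K\ge4t$, where $t=\lceil300q^4\ln K\rceil$. By Lemma~\ref{lem:mader}, $H$ has a $t$-connected subgraph $H'$. Use the second family of Lemma~\ref{lem:families} for $H'$. Every copy of $H'$ on $[K]$ is $300q^3$-connected and has an edge in every $B_{ij}$. By soundness, if $\Gamma$ is a no-instance, then no selection graph contains $H'$, and hence none contains $H$.

In both cases \eqref{eq:exponent} gives an exponent $\Omega(\kappa^{1/4})$. An $f(K)N^{O(1)}$-time algorithm for $\mathcal C$ would have the same exponent for every pair in $\mathcal C$, which is impossible if $\kappa$ is unbounded.
\end{proof}

\section{{\sf W[1]}-Hardness of the Chromatic Gap}\label{sec:w1}

Theorem~\ref{thm:reduction} applies to every recovery scheme. With the scheme of \cite{CLZ26}, it runs in FPT time.

\begin{proof}[Proof of Theorem~\ref{thm:chi}(2)]
Let $d=\lceil3/\varepsilon\rceil$. Given an instance of {\sc $k$-Clique} with $k\ge2$, apply Lemma~\ref{lem:frobenius} with $Q_0=300k^3$, and then Theorem~\ref{thm:reduction} with $q=k$. The running time is $f(k)n^{O(d)}$, and $K=Q^d$ depends only on $k$ and $\varepsilon$. A yes-instance yields a $K$-clique.

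For a no-instance, let $t=Q^2+1\ge300k^3$. Suppose a selection graph has chromatic number greater than $7t$. By Lemma~\ref{lem:gn}, it has a $t$-connected subgraph $J$ with $\chi(J)\ge t$. By soundness, $J$ is edge-disjoint from some $B_{ij}$. Then $v\mapsto(c_i(v),c_j(v))$ properly colors $J$ with $Q^2$ colors, a contradiction. Hence every selection graph has chromatic number at most $7(Q^2+1)\le Q^3\le K^\varepsilon$.
\end{proof}

\section{From {\sc Gap-pattern} to {\sf PIH}}\label{sec:pih}

We need the following extremal statement, which we prove in Appendix~\ref{app:embed}.

\begin{lemma}\label{lem:embed}
For every integer $a\ge2$ and every $0<\eta<1$, there are $\varepsilon>0$ and $K_0$ such that the following holds for $K\ge K_0$. Every $K$-vertex graph with at least $(1-\varepsilon)\binom K2$ edges contains every graph $H$ with $|V(H)|\le K^{1-\eta}$ and $\kappa(K,H)\le a$.
\end{lemma}

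\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $a\ge2$ bound $\kappa$ on $\mathcal C$, and take $\varepsilon$ and $K_0$ from Lemma~\ref{lem:embed}. Instances with $K<K_0$ are solved by exhaustive search in polynomial time. If $K\ge K_0$, then in a no-instance every selection graph has fewer than $(1-\varepsilon)\binom K2$ edges. If {\sf PIH} is false, an FPT algorithm distinguishes this case from the existence of a $K$-clique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:biclique}]
Given an instance of {\sc Gap-pattern}$(2k,K_{\ell,\ell})$, split the groups into two halves and delete the edges inside each half. This is a reduction to {\sc Gap-biclique}$(k,\ell)$. Since $\dg(K_{\ell,\ell})=\ell$, the first claim follows from Theorem~\ref{thm:main}(1).

Now let $\ell\le C\ln k$. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST54}, a bipartite graph with $k$ vertices on each side and no $K_{\ell,\ell}$ has at most
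\[
\ell^{1/\ell}k^{2-1/\ell}+\ell k\le\big(e^{-1/(2C)}+o(1)\big)k^2
\]
edges. Join all vertices that lie on the same side and in different groups. A yes-instance then has a $2k$-clique. For large $k$, every selection graph of a no-instance misses a constant fraction of all pairs. So the problem is FPT if {\sf PIH} is false.
\end{proof}

\begin{remark}[On Tur\'an numbers]
The graphs $G_\lambda$ used in the proof of Theorem~\ref{thm:main}(1) have $H$-free complements, and one of them has density at most $1/q^2$. Together with Lemma~\ref{lem:embed}, this gives another description of the dichotomy for $|V(H)|\le K^{1-\eta}$. The hard classes in Theorem~\ref{thm:main}(1) are exactly those on which $H$-free graphs with $K$ vertices can have density arbitrarily close to $1$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We proved an agreement theorem for all highly connected graphs and used it to extend the inapproximability of {\sc $K$-Clique} from cliques to general patterns. For patterns with at most $K^{1-\eta}$ vertices, every hardness statement that is not covered by our result implies {\sf PIH}. The central question therefore remains.

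\medskip
\noindent\textbf{Question 1.} Does the Clique Hypothesis imply {\sf PIH}? By Corollary~\ref{cor:biclique}, it suffices to replace $\omega(\log k)$ by $C\log k$ for one constant $C$.

\medskip
The size restriction in Theorem~\ref{thm:main}(2) is used only in Lemma~\ref{lem:embed}.

\medskip
\noindent\textbf{Question 2.} Does the dichotomy extend to all patterns with at most $K/2$ vertices?

\begin{thebibliography}{GLRSW24}
\small
\bibitem[AKN87]{AKN87} M.~Aizenman, H.~Kesten, and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.
\bibitem[CCK+17]{CCK+17} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan. From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more. \emph{FOCS}, 2017.
\bibitem[CFLL25]{CFLL25} Y.~Chen, Y.~Feng, B.~Laekhanukit, and Y.~Liu. Simple combinatorial construction of the $k^{o(1)}$-lower bound for approximating the parameterized $k$-clique. \emph{SOSA}, 2025.
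\bibitem[Cla26]{Cla26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem[CLZ26]{CLZ26} Y.~Chen, B.~Laekhanukit, and Y.~Zheng. Subspace recovery and polynomial inapproximability of parameterized $k$-clique. arXiv:2612.22155, 2026.
\bibitem[GLRSW24]{GLRSW24} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized inapproximability hypothesis under exponential time hypothesis. \emph{STOC}, 2024.
\bibitem[GN22]{GN22} A.~Gir\~ao and B.~Narayanan. Subgraphs of large connectivity and chromatic number. \emph{Bull. London Math. Soc.} 54, 2022.
\bibitem[KK22]{KK22} Karthik C.~S. and S.~Khot. Almost polynomial factor inapproximability for parameterized $k$-clique. \emph{CCC}, 2022.
\bibitem[KS03]{KS03} A.~Kostochka and B.~Sudakov. On Ramsey numbers of sparse graphs. \emph{Combin. Probab. Comput.} 12, 2003.
\bibitem[KST54]{KST54} T.~K\H ov\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3, 1954.
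\bibitem[Lae26]{Lae26} B.~Laekhanukit (editor). A note on total FPT-inapproximability of $k$-clique from the $k$-clique hypothesis. arXiv:2612.26260, 2026.
\bibitem[Lin21]{Lin21} B.~Lin. Constant approximating $k$-clique is W[1]-hard. \emph{STOC}, 2021.
\bibitem[LRSW22]{LRSW22} B.~Lin, X.~Ren, Y.~Sun, and X.~Wang. On lower bounds of approximating parameterized $k$-clique. \emph{ICALP}, 2022. arXiv:2111.14033.
\bibitem[LRSW23]{LRSW23} B.~Lin, X.~Ren, Y.~Sun, and X.~Wang. Improved hardness of approximating $k$-clique under ETH. \emph{FOCS}, 2023.
\bibitem[LRSZ20]{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. \emph{SODA}, 2020.
\bibitem[Mad72]{Mad72} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37, 1972.
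\bibitem[MN14]{MN14} M.~A. Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans. Inf. Theory} 60, 2014.
\bibitem[Nik08]{Nik08} V.~Nikiforov. Graphs with many $r$-cliques have large complete $r$-partite subgraphs. \emph{Bull. London Math. Soc.} 40, 2008.
\bibitem[Ope26]{Ope26} OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
\bibitem[Vil23]{Vil23} S.~Vill\'anyi. Every $d(d+1)$-connected graph is globally rigid in $\mathbb R^d$. arXiv:2312.02028, 2023.
\bibitem[VWZ26]{VWZ26} V.~Vassilevska Williams and O.~Zamir. The $k$-clique hypothesis is dead, for good. arXiv:2611.09764, 2026.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

Let $S$ be the host graph. For $X\subseteq V(S)$, let $N(X)$ be the set of vertices adjacent to every vertex of $X$. Put $d=\lfloor a\ln K\rfloor$ and $\delta=\eta/(4a)$. For $j=a,a-1,\ldots,1$, define
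\[
D_j=d+t_{j+1}+\cdots+t_a,\qquad t_j=\lceil8(D_j+2)/\eta\rceil.
\]
Then $t_j\le C\ln K$ for some $C=C(a,\eta)$. Put $\varepsilon_1=a^2\varepsilon$ and $\varepsilon_{j+1}=3\sqrt{\varepsilon_j}$. We first choose $\varepsilon$ so small that, for all $j\le a$,
\[
a\sqrt{\varepsilon_j}\le1/2\qquad\text{and}\qquad2^{h_2(\sqrt{\varepsilon_j})\,C\ln K}\le K^\delta,
\]
where $h_2$ is the binary entropy function. We then take $K$ sufficiently large.

\medskip
\noindent\textbf{The invariant.} We construct sets $T_1,\ldots,T_a$ with $|T_j|\le t_j$ in $a$ steps. At the start of step $j$ we have sets $U_j,\ldots,U_a\subseteq N(T_1\cup\cdots\cup T_{j-1})$ such that
\begin{itemize}
\item each has size at least $K^{1-2(j-1)\delta}\ge K^{1-\eta/2}$, and
\item at least a $1-\varepsilon_j$ fraction of the tuples in $U_j\times\cdots\times U_a$ are cliques, that is, their entries are distinct and pairwise adjacent.
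\end{itemize}
Initially all these sets equal $V(S)$. The invariant holds because two random vertices are equal or nonadjacent with probability at most $\varepsilon+1/K\le2\varepsilon$. Step $j$ will choose $T_j\subseteq U_j$ such that
\begin{equation}\label{eq:drc}
|N(X)\cap U_j|\ge K^{1-\eta}\quad\text{for every }X\subseteq N(T_j)\text{ with }|X|\le D_j.
\end{equation}
The set $U_j$ is not changed during or after step $j$.

\medskip
\noindent\textbf{Step $j$.} Draw a \emph{pool} of $t_j$ independent uniform vertices from $U_j$. Suppose $|X|\le D_j$ and $|N(X)\cap U_j|<K^{1-\eta}$. The probability that at least half of the pool entries lie in $N(X)$ is at most
\[
2^{t_j}K^{-\eta t_j/4}\le K^{-\eta t_j/8}\le K^{-D_j-2}.
\]
There are at most $2K^{D_j}$ such sets $X$. So with probability at least $1-2/K^2$, property \eqref{eq:drc} holds whenever $T_j$ contains at least half of the pool entries. If $j=a$, we fix such a pool and let $T_a$ consist of all its entries.

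Now let $j<a$. Call a tuple $\vec v\in U_{j+1}\times\cdots\times U_a$ \emph{nice} if $(u,\vec v)$ is a clique for all but a $\sqrt{\varepsilon_j}$ fraction of the pool entries $u$. A nice tuple is a clique. By Markov's inequality, a random tuple fails to be nice for a random pool with probability at most $\sqrt{\varepsilon_j}$. Hence, with probability at least $1/2$, the pool makes all but a $2\sqrt{\varepsilon_j}$ fraction of the tuples nice. Fix a pool with this property and the one in the previous paragraph.

The \emph{type} of a vertex is the set of pool positions whose entries are not adjacent to it. Every entry of a nice tuple has a type of size at most $\sqrt{\varepsilon_j}\,t_j$, and there are at most $2^{h_2(\sqrt{\varepsilon_j})t_j}\le K^\delta$ such types. For each $l>j$, partition $U_l$ by type. Keep the classes whose type has size at most $\sqrt{\varepsilon_j}\,t_j$ and which contain at least $K^{-2\delta}|U_l|$ vertices. The classes that fail only the second condition cover at most a $K^{-\delta}$ fraction of $U_l$.

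Therefore at least a $1-2\sqrt{\varepsilon_j}-aK^{-\delta}\ge1-\varepsilon_{j+1}$ fraction of all tuples are cliques lying in a product of kept classes. These products are disjoint, so in one of them at least a $1-\varepsilon_{j+1}$ fraction of the tuples are cliques. Replace $U_{j+1},\ldots,U_a$ by its factors. Let $T_j$ consist of the pool entries whose positions lie in none of their types. There are at least $(1-a\sqrt{\varepsilon_j})t_j\ge t_j/2$ such positions, so \eqref{eq:drc} holds. The new sets lie in $N(T_j)$, and the invariant is restored.

\medskip
\noindent\textbf{Embedding $H$.} After step $a$, put $A_j=U_j\cap N(T_{j+1}\cup\cdots\cup T_a)$. For $l\ne j$ we have $A_l\subseteq N(T_j)$: by definition if $l<j$, and by the invariant if $l>j$. Also $T_l\subseteq U_l\subseteq N(T_j)$ for $l>j$.

Let $X$ be any set of at most $d$ vertices from $\bigcup_{l\ne j}A_l$. Applying \eqref{eq:drc} to $X\cup T_{j+1}\cup\cdots\cup T_a$ shows that
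\[
|N(X)\cap A_j|\ge K^{1-\eta}\ge|V(H)|.
\]
Properly color $H$ with colors $1,\ldots,a$, and order its vertices so that each has at most $d$ earlier neighbors. Embed the vertices in this order, placing those of color $j$ in $A_j$. By the last inequality, an unused common neighbor of the images of the earlier neighbors is always available. \qed

\end{document}
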